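# Noetherian regular algebras with quadratic binomial relations are Yang–Baxter algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an algebra defined by arbitrary quadratic binomial relations is noetherian of finite global dimension if and only if its relations come from a nondegenerate involutive solution of the Yang–Baxter equation. Nothing is assumed about the number or shape of the binomials, the Hilbert series, Koszulity or PBW bases. For quantum binomial algebras, square-free or not, we show that the Yang–Baxter equation is equivalent to each of the following: finite global dimension, Artin–Schelter regularity, Koszulity, being a domain, maximal growth, and $A^!_n\neq0$.

## 1. Introduction

Throughout, $k$ is any field, $X$ is a set of $n\ge1$ letters, $V=kX$, and $X^m$ is the set of words of length $m$. "Noetherian" means left and right noetherian.

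A *binomial involution* is a linear map $R$ of $V\otimes V$ of the form $R(w)=c(w)\,r(w)$ for $w\in X^2$. Here $r$ is an involution of $X^2$, and the scalars $c(w)\in k^\times$ satisfy $c(r(w))=c(w)^{-1}$, with $c(w)=1$ if $r(w)=w$. Write
$$r(xy)=\sigma_x(y)\,\tau_y(x).$$
We call $R$ *nondegenerate* if all $\sigma_x$ and $\tau_y$ are bijections of $X$. We call it a *solution* if $R_1R_2R_1=R_2R_1R_2$, where $R_i$ (and likewise $r_i$) acts in positions $i,i+1$. Put
$$A(R)=k\langle X\rangle/(w-R(w):w\in X^2),\qquad S(r)=\langle X\mid w=r(w),\ w\in X^2\rangle .$$
The quadratic dual $A(R)^!$ has generators $X$, with relations $w=0$ if $r(w)=w$ and $w=-c(w)^{-1}r(w)$ otherwise. The *quantum binomial algebras* of [G1] are the algebras $A(R)$ with $R$ nondegenerate and *square-free*, meaning $r(xx)=xx$ for all $x$.

### Previous results

Theorem B of Gateva-Ivanova [G1] states that the following are equivalent for a quantum binomial algebra $A$:

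- $R$ is a solution;
- $A$ is a binomial skew polynomial ring;
- $A$ satisfies the weak cyclic condition, and $A^!$ is Frobenius of dimension $n$ with a regular socle.

Gateva-Ivanova and Van den Bergh [GV] proved that nondegenerate solutions give noetherian Artin–Schelter (AS) regular domains. The strongest converses that I know of are these.

- Gateva-Ivanova [G2] proved that a quantum binomial algebra comes from a solution if it is **PBW** and has finite global dimension or polynomial growth. The same holds if $\dim A_3=\binom{n+2}3$, or if $A^!$ is a quantum Grassmann algebra.
- Cedó, Jespers and Okniński [CJO] treated square-free relations with coefficients $1$ that satisfy the **cyclic condition**. For these, $r$ is a solution if and only if $\operatorname{GKdim}A=n$, if and only if $S(r)$ is cancellative.
- Jespers and Van Campenhout [JV] proved that a nondegenerate $r$ is a solution if and only if $S(r)$ is cancellative and satisfies the **cyclic condition**.
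- Recently, Bhatoy [B] studied 23 four-dimensional binomial AS-regular algebras through their associated solutions. Crawford [C] observed that several regular algebras found in invariant theory come from solutions.

### New results

The first theorem assumes neither nondegeneracy nor that the relations define an involution.

**Theorem 1.** *Let $A=k\langle X\rangle/(\mathcal R)$, where $\mathcal R$ is any set of elements $w-cw'$ with $w,w'\in X^2$ and $c\in k$. The following are equivalent.*

*(a) $A$ is noetherian and has finite global dimension.*

*(b) The span of $\mathcal R$ is the image of $1-R$ for a nondegenerate binomial involution $R$ that is a solution.*

*In this case $A$ is a Koszul AS-regular domain of global dimension $n$ with Hilbert series $(1-t)^{-n}$.*

In particular, a finitely generated monoid with relations $xy=zt$ has a noetherian algebra of finite global dimension exactly when it is a monoid of $I$-type in the sense of [GV].

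**Theorem 2.** *Let $R$ be a nondegenerate binomial involution, not necessarily square-free, and let $A=A(R)$. The following are equivalent.*

1. *$R$ is a solution.*
2. *$A$ has finite global dimension.*
3. *$A$ is AS-regular.*
4. *$A$ is Koszul.*
5. *$A^!_n\neq0$.*
6. *$A$ is a domain.*
7. *$S(r)$ is cancellative and no word of length three is zero in $A$.*
8. *$\operatorname{GKdim}A=n$.*

Condition 5 removes the weak cyclic condition, the Frobenius pairing and the regular socle from Theorem B of [G1]. Conditions 2–4 remove the PBW hypothesis from the homological criteria of [G2]. Conditions 7 and 8 remove the cyclic condition from the criteria of [CJO] and [JV] for nondegenerate relations. Section 8 gives examples showing sharpness.

The main new argument is in Section 5. We attach a polyhedral cone to a regular monoid algebra and show that each generator moves at most one unit away from at most one facet. The quadratic relations then force the cone to be simplicial.

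## 2. Quoted results

Besides standard ring theory and homological algebra, we use the following.

**(Q1)** [GV, §1], [Lev]. If $r$ is a nondegenerate involutive set-theoretic solution, then every cocycle-twisted monoid algebra of $S(r)$ is a noetherian, Koszul, Auslander-regular domain. It is therefore AS-regular.

**(Q2)** [SteZ]. A connected graded noetherian algebra of finite global dimension has finite GK dimension.

**(Q3)** [StaZ]. A connected graded noetherian PI algebra of finite global dimension $d$ is a domain of GK dimension $d$.

**(Q4)** [Gr]. A finitely generated cancellative monoid of polynomial growth has a virtually nilpotent group of fractions.

**(Q5)** [JO, Chapter 4]. Let $M$ be a submonoid of a polycyclic-by-finite group, with the ascending chain condition (ACC) on right ideals. Then its group of fractions $G$ has a normal subgroup $F\subseteq M$ such that $G/F$ is virtually abelian.

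**(Q6)** [JV]. If $r$ is any nondegenerate involution of $X^2$, then $S(r)=FB=BF$ for a finite set $F$ and a finitely generated commutative submonoid $B$.

Result (Q6) is used only for Theorem 2.

## 3. Directions

In this section $R$ is a binomial involution with all $\sigma_x$ bijective. Put $S=S(r)$ and $A=A(R)$. The *class* of a word is the set of words with the same image in $S$. The algebra $A$ is $S$-graded, and words in the same class are nonzero scalar multiples of each other in $A$.

For a word $w=x_1\cdots x_m$ put $\sigma_w=\sigma_{x_1}\cdots\sigma_{x_m}$. The *directions* of $w$ are
$$\delta_j=\sigma_{x_1\cdots x_{j-1}}(x_j),\qquad 1\le j\le m .$$
The map $w\mapsto(\delta_1,\dots,\delta_m)$ is a bijection of $X^m$. These are the coordinates behind the $I$-structures of [GV], used here without assuming the braid relation.

If $r(xy)=x'y'$, then $\sigma_x(y)=x'$ and $\sigma_{x'}(y')=x$. In particular, $x'=x$ forces $y'=y$. This gives:

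**(D)** The map $r_i$ preserves $\delta_1,\dots,\delta_{i-1}$ and interchanges $\delta_i$ and $\delta_{i+1}$. It fixes the word if and only if $\delta_i=\delta_{i+1}$.

The later directions may change. They do not change if
$$\sigma_x\sigma_y=\sigma_{x'}\sigma_{y'}\quad\text{whenever } r(xy)=x'y'. \tag{$*$}$$

**Lemma 3.1.**

*(a) Assume $(*)$. Suppose that all words of length three with distinct directions are nonzero in $A$, or that they are all nonzero in $A^!$. Then $R$ is a solution.*

*(b) If $R$ is a nondegenerate solution, then $A$ is a noetherian Koszul AS-regular domain of global dimension $n$, with $H_A(t)=(1-t)^{-n}$ and $H_{A^!}(t)=(1+t)^n$.*

*Proof.* (a) By $(*)$, the $r_i$ act on direction sequences as adjacent transpositions. So they satisfy the braid relation. We check the relation for $R$ on each class in $X^3$.

A word with directions $(a,a,a)$ is fixed by $R_1$ and $R_2$. If $w$ has directions $(a,a,b)$ with $a\ne b$, then $R_1$ and $R_2$ permute the basis $w,\ R_2w,\ R_1R_2w$ as two transpositions, so the relation holds there.

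If $w$ has distinct directions, write $R_1R_2R_1w=\alpha w'$ and $R_2R_1R_2w=\beta w'$. Then $w=\alpha w'=\beta w'$ in $A$, and $w=-\alpha^{-1}w'=-\beta^{-1}w'$ in $A^!$. Either hypothesis gives $\alpha=\beta$.

(b) The map $r$ satisfies the braid relation, and comparing first letters gives $(*)$. The $R_i$ define an action of $\mathrm{Sym}_m$ on $V^{\otimes m}$ whose space of coinvariants is $A_m$.

Order $X$. Each class contains exactly one word with nondecreasing directions. The stabilizer of its line is generated by adjacent transpositions, and these fix the word. Hence the span of the class is a transitive permutation module, and its coinvariants are one-dimensional.

So $A$ is a twisted monoid algebra of $S$ with Hilbert series $(1-t)^{-n}$. Now apply (Q1) and the Koszul identity $H_A(t)H_{A^!}(-t)=1$. ∎

## 4. The cone of a monoid

Call a monoid $M$ *admissible* if:

- it is cancellative and has polynomial growth;
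- it has ACC on left ideals and on right ideals;
- it has a length homomorphism $|\cdot|:M\to\mathbb N$ and is generated by a finite nonempty set of elements of length one.

**Lemma 4.1.** *Let $M$ be admissible. It has a two-sided group of fractions $G$, with a normal subgroup $\Lambda\cong\mathbb Z^d$ of finite index. Put $B=M\cap\Lambda$.*

*(a) $B$ is finitely generated and generates $\Lambda$ as a group. Moreover $M=FB=BF$ for a finite set $F\subseteq M$. Hence $kM$ is a noetherian PI algebra of GK dimension $d$.*

*(b) The cone $C\subseteq\Lambda\otimes\mathbb R$ spanned by $B$ is pointed, rational polyhedral, $d$-dimensional, and invariant under conjugation by $G$.*

*Proof.* The only unit of $M$ is $1$, so (Q4) and (Q5) provide $G$ and $\Lambda$.

(a) The right ideal generated by $B\setminus\{1\}$ is generated by finitely many $b_j\in B\setminus\{1\}$. If $b\in B$ and $b=b_js$ with $s\in M$, then $s\in B$. By induction on length, the $b_j$ generate $B$.

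For each coset $g\Lambda$, the right ideal generated by $M\cap g\Lambda$ is generated by finitely many elements $f$ of that set. Then $M\cap g\Lambda$ is the union of the sets $fB$. The same argument works on the left, which gives $F$.

Let $e=[G:\Lambda]$. An element $st^{-1}\in\Lambda$ with $s,t\in M$ equals $(st^{e-1})(t^e)^{-1}$, a quotient of elements of $B$. Finally, $kM$ is a finite module over $kB$ on each side, and it embeds in the PI algebra $kG$.

(b) Length extends to a linear functional that is positive on $B\setminus\{1\}$. By (a), only invariance remains to be shown.

Let $b\in B$ and $s\in M$. By ACC there are $i<j$ with $b^js\in b^isM$. Thus $s^{-1}b^{j-i}s\in B$, and so $s^{-1}Cs\subseteq C$. Conjugation by $s$ has finite order on $\Lambda$, so equality holds. ∎

## 5. Regular monoid algebras

**Proposition 5.1.** *Let $S$ be an admissible monoid presented by generators $X$ and relations $w=w'$ with $w,w'\in X^2$. Suppose that $\operatorname{gldim}kS=\operatorname{GKdim}kS$. Then $S=S(r)$ for a nondegenerate involution $r$ satisfying $(*)$.*

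*Proof.* Take $G,\Lambda,B,C,d$ from Lemma 4.1. Then $\operatorname{gldim}kS=d\ge1$.

On each extreme ray of $C$ choose one element of $B$, all of the same length. They form a finite set $Z$, which $G$ permutes by conjugation. Let $B_0$ be the monoid generated by $Z$. Every element of $B$ has a positive power in $B_0$, and $B$ is finitely generated. Hence $S=B_0F$ for some finite set $F$.

Number the facets of $C$ by $1,\dots,m$, and write $i\mapsto gi$ for the action of $g\in G$ on them. For each facet $i$, let:

- $\ell_i$ be a linear functional that is nonnegative on $C$ and defines the facet;
- $Z_i=\{z\in Z:\ell_i(z)=0\}$;
- $B_i$ and $\Lambda_i$ be the monoid and the group generated by $Z_i$.

The group $\Lambda_i$ has rank $d-1$, and $g\Lambda_ig^{-1}=\Lambda_{gi}$.

### Step 1. Multiplicities in codimension one

For $Y\subseteq S$ put $H_Y(t)=\sum_{y\in Y}t^{|y|}$, and
$$\mu(Y)=\lim_{t\to1^-}\frac{H_Y(t)}{(1-t)H_S(t)}$$
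when the limit exists. We need three facts. The first is the familiar integrality of multiplicities over a regular algebra, as used in [ATV].

**(M1)** *If $I$ is a nonempty right ideal of $S$, then $\mu(S\setminus I)$ is a nonnegative integer. Moreover $\mu(S\setminus sS)=|s|$.*

The module $kS/kI$ has a finite resolution by finitely generated graded free modules. So $H_{S\setminus I}=fH_S$ with $f\in\mathbb Z[t]$. For $I=sS$ we have $f=1-t^{|s|}$. In general, choosing $s\in I$ gives $0\le f(t)\le1-t^{|s|}$ on $(0,1)$. Thus $f(1)=0$ and $\mu(S\setminus I)=-f'(1)\in\mathbb N$.

**(M2)** *There are real numbers $\kappa_i>0$ with $\kappa_{gi}=\kappa_i$, such that $\mu(S\cap\omega)=\kappa_i$ for every coset $\omega=\Lambda_ig$ that meets $S$.*

The series $H_S$ is rational, because $k$ has a finite free resolution. Its pole at $1$ has order $d$, since $B_0\subseteq S=B_0F$. The rational series $H_{B_i}$ has a pole of order $d-1$ at $1$. So $\kappa_i:=\mu(B_i)$ exists and is positive. Conjugation preserves length, so $\kappa_{gi}=\kappa_i$.

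Write an element of $S\cap\omega$ as $bb'f$, where $b\in B_i$, $b'$ is a product of elements of $Z\setminus Z_i$, and $f\in F$. The number $\ell_i(b')$ is determined by $f$ and $\omega$. Hence only finitely many elements $b'f$ occur, and they all lie in $\omega$. A finite subset of $\omega$ is contained in $B_ih$ for some $h\in\omega$. So, for any $s\in S\cap\omega$,
$$B_is\subseteq S\cap\omega\subseteq B_ih .$$
The series of the two outer sets are powers of $t$ times $H_{B_i}$. This proves (M2).

**(M3)** *If $i\ne j$, then $\mu(S\cap\Lambda_ig\cap\Lambda_jh)=0$ for all $g,h\in G$.*

Apply the preceding argument with $\ell_i+\ell_j$. It covers this set by finitely many translates of the monoid generated by $Z_i\cap Z_j$, which has rank at most $d-2$.

### Step 2. An integral cocycle

For $s\in S$ put
$$E_i(s)=S\setminus\Lambda_isS,\qquad \nu_i(s)=\mu(E_i(s)),\qquad \nu=(\nu_1,\dots,\nu_m).$$
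The set $S\cap\Lambda_isS$ is a right ideal containing $s$. So $\nu_i(s)\in\mathbb N$ by (M1).

Let $U_i(s)$ be the set of cosets $\Lambda_ig$ that meet $sS$. Then $E_i(s)$ is the disjoint union of the sets $S\cap\omega$ for $\omega\in U_i(1)\setminus U_i(s)$. By (M2), there are only finitely many such $\omega$, and
$$\nu_i(s)=\kappa_i\,\bigl|U_i(1)\setminus U_i(s)\bigr|. \tag{5.1}$$

The sets $E_i(s)$ lie in $S\setminus sS$, and their pairwise intersections have $\mu=0$ by (M3). Hence $\sum_i\nu_i(s)\le|s|$. Writing $e_1,\dots,e_m$ for the standard basis of $\mathbb Z^m$, we obtain
$$\nu(x)\in\{0,e_1,\dots,e_m\}\qquad(x\in X). \tag{5.2}$$

For $s,s'\in S$ we have $U_i(1)\supseteq U_i(s)\supseteq U_i(ss')$. Left multiplication by $s$ maps $U_{s^{-1}i}(1)\setminus U_{s^{-1}i}(s')$ bijectively onto $U_i(s)\setminus U_i(ss')$. Let $G$ act on $\mathbb R^m$ by $g\cdot e_i=e_{gi}$. Then (5.1) gives
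$$\nu(ss')=\nu(s)+s\cdot\nu(s'). \tag{5.3}$$
So we have a homomorphism $S\to\mathbb Z^m\rtimes\mathrm{Sym}_m$. It extends to $G$. Thus $\nu$ extends to a map $G\to\mathbb Z^m$ satisfying (5.3). This map is additive on $\Lambda$, and $\nu(g\lambda g^{-1})=g\cdot\nu(\lambda)$ for $\lambda\in\Lambda$.

If $z\in Z_i$, then $E_i(z)$ is empty and $\nu_i(z)=0$. If $z\in Z\setminus Z_i$, then $1\in E_i(z)$. Indeed, an equation $1=\lambda zs$ with $\lambda\in\Lambda_i$ would give $s\in B$ and $\ell_i(s)<0$. So $\nu_i(z)>0$ by (5.1).

Therefore $\nu_i|_\Lambda$ is a positive multiple of $\ell_i$. Since $C$ is pointed, $\nu|_\Lambda$ extends to a linear embedding of $\Lambda\otimes\mathbb R$ in $\mathbb R^m$. Its image $U$ is $G$-invariant, and the image of $C$ is $U\cap\mathbb R_{\ge0}^m$.

### Step 3. The cone is simplicial

Let $p:\mathbb R^m\to U^\perp$ be the orthogonal projection. It commutes with the permutation action of $G$. By (5.3), the formula $g*v=p\nu(g)+g\cdot v$ defines an action of $G$ on $U^\perp$ by affine isometries, in which $\Lambda$ acts trivially.

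The orbit $p\nu(G)$ of $0$ is therefore finite. Its barycentre is fixed by $G$, so all its points are at the same distance from the barycentre.

Applying $\nu$ to the prefixes of a word gives a lattice path in $\nu(G)$. By (5.2) and (5.3), its steps lie in $\{0,e_1,\dots,e_m\}$. Applying a defining relation replaces two consecutive steps by two steps with the same sum, and leaves the rest of the path unchanged. So it either preserves these two steps or interchanges them.

Fix $i\ne j$. Choose $z\in Z_j\setminus Z_i$ and $z'\in Z_i\setminus Z_j$, and words representing them. The path of $zz'$ has both $e_i$-steps and $e_j$-steps, and all its $e_i$-steps precede its $e_j$-steps. In the path of $z'z$ the order is reversed. Since $zz'=z'z$ in $S$, some application of a relation interchanges an $e_i$-step with an $e_j$-step. Hence $\nu(G)$ contains a square
$$a,\quad a+e_i,\quad a+e_j,\quad a+e_i+e_j .$$

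Put $v_i=p(e_i)$, and let $q$ be $p(a)$ minus the barycentre. The four projected points are equidistant from the barycentre, so
$$2\langle v_i,v_j\rangle=\|q+v_i+v_j\|^2-\|q+v_i\|^2-\|q+v_j\|^2+\|q\|^2=0 .$$
Thus the $v_i$ are pairwise orthogonal.

The vector $\nu(\prod_{z\in Z}z)$ lies in $U$ and has all coordinates positive. So a linear combination of the $v_i$ with positive coefficients is zero. By orthogonality, every $v_i$ is zero.

Hence $U=\mathbb R^m$ and $m=d$. We may write $Z=\{z_1,\dots,z_d\}$ with $\nu(z_i)=h_ie_i$ for positive integers $h_i$.

### Step 4. The cocycle is bijective

For $a\in\mathbb Z^d$ put $Y_a=\{g\in G:\nu(g)\ge a\}$, using the coordinatewise order. By (5.3), $kY_a$ is a graded right $kS$-module.

The group generated by $Z$ has finite index in $G$. Each of its cosets contains exactly one $g$ with $a_i\le\nu_i(g)<a_i+h_i$ for all $i$. These finitely many elements form a basis of $kY_a$ as a left $k[z_1,\dots,z_d]$-module.

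Let $\theta_1,\dots,\theta_d\in kS$ be the elementary symmetric polynomials in the $z_i$. They are homogeneous and central in $kG$. The module $kY_a$ is free of finite rank over $k[\theta_1,\dots,\theta_d]$. So it is finitely generated over $kS$, and $\theta_1,\dots,\theta_d$ is a regular sequence on it.

A central homogeneous element $\theta$ of positive degree acts as zero on $\operatorname{Tor}^{kS}_*(Q,k)$ for any module $Q$. If $\theta$ is regular on $Q$, it follows that $\operatorname{Tor}_{j+1}(Q/Q\theta,k)$ surjects onto $\operatorname{Tor}_j(Q,k)$. Apply this $d$ times. Since $\operatorname{gldim}kS=d$, we get $\operatorname{Tor}_1(kY_a,k)=0$.

So $kY_a$ is free on its minimal generating set $Y_a\setminus Y_aX$. But $G=SS^{-1}$, so any two sets $gS$ and $hS$ intersect. There is therefore just one generator:
$$Y_a=g_aS .$$

We claim that $\nu(g_a)=a$. Fix $i$. For large $K$, a word for $z_i^{2K}$ gives a path from $\nu(z_i^{-K})$ to $\nu(z_i^K)$, along which $\nu_i$ increases by $0$ or $1$ at each step. So some $g\in G$ has $\nu_i(g)=a_i$. Multiplying $g$ on the left by powers of the $z_j$ with $j\ne i$, we may assume $g\in Y_a$. Then $a_i\le\nu_i(g_a)\le\nu_i(g)=a_i$. This proves the claim, so $\nu$ is surjective.

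Since $\nu(g_0)=0$, we have $g_0^2\in Y_0=g_0S$, so $g_0\in S$. Also $1\in g_0S$, so $g_0=1$. Thus $S=Y_0$.

If $\nu(g)=\nu(h)$, then $\nu(g^{-1}h)=\nu(h^{-1}g)=0$. So $g^{-1}h$ is a unit of $S$, and $g=h$. Hence $\nu$ restricts to a bijection $S\to\mathbb N^d$.

### Step 5. The involution

By injectivity and (5.2), each $\nu(x)$ is a unit vector. So $|s|=\sum_i\nu_i(s)$, and $\nu$ maps $X$ bijectively onto $\{e_1,\dots,e_d\}$. Index the coordinates by $X$ so that $\nu(x)=e_x$. Let $\sigma_x$ be the permutation of the coordinates induced by $x\in G$. Then
$$\nu(xy)=e_x+e_{\sigma_x(y)} .$$

The map $xy\mapsto(x,\sigma_x(y))$ is a bijection of $X^2$. Hence each element of $S$ of length two is represented by one word or by two. Let $r$ fix the word in the first case and interchange the two words in the second. Then $S=S(r)$, and the first letter of $r(xy)$ is $\sigma_x(y)$.

The $\sigma_x$ are bijective and satisfy $(*)$, because they come from an action of $G$. The opposite monoid of $S$ satisfies the same hypotheses, and applying the argument to it shows that the $\tau_y$ are bijective. ∎

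## 6. Proof of Theorem 1

Lemma 3.1(b) gives (b)⇒(a) and the final assertion. Assume (a). We reduce to Proposition 5.1. Let $N$ be the prime radical of $A$, which is a nilpotent graded ideal.

**Products of nonzero homogeneous elements of $A/N$ are nonzero.** This is a standard argument with Goldie's reduced rank $\rho$. This rank is additive on short exact sequences of finitely generated right modules, and positive on nonzero right ideals of $A/N$.

Finite free resolutions show that $\rho(Q)$ is an integer multiple of $\rho(A)$ for every finitely generated graded module $Q$. So every nonzero graded right ideal of $A/N$ has reduced rank exactly $\rho(A)$. If $a\in A/N$ is nonzero and homogeneous, then $\rho(a(A/N))=\rho(A/N)$. The right annihilator of $a$ therefore has rank zero, so it is zero.

**No letter lies in $N$.** We use Lenzing's trace argument [Len]. Every finitely generated $A$-module has a finite resolution by finitely generated projectives. So its endomorphisms have Hattori–Stallings traces in $A/[A,A]$, and these traces are additive on short exact sequences. Here $[A,A]$ is the span of the commutators.

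For $a\in N$, left multiplication by $a$ on $A_A$ has trace $a$. It induces zero on every $N^j/N^{j+1}$, so its trace is also zero. Hence $N\subseteq[A,A]\subseteq A_{\ge2}$.

**The monoids $S$ and $M$.** By the last two facts, every word is nonzero in $A/N$. In particular, every nonzero element $w-cw'$ of $\mathcal R$ has $w\ne w'$ and $c\ne0$. Let $S$ be the monoid with the corresponding relations $w=w'$. Then $A=\bigoplus_{s\in S}A_s$, with each $A_s$ one-dimensional.

One-sided ideals of $S$ give one-sided ideals of $A$, so $S$ has ACC on both sides. It has polynomial growth by (Q2).

Let $M$ be the monoid of images of words in $A/N$, taken modulo $k^\times$. It is a cancellative quotient of $S$, and the quotient map $s\mapsto\bar s$ preserves length. So $M$ is admissible, and $kM$ is noetherian and PI by Lemma 4.1.

**The algebra $kS$ is noetherian and PI.** Choose a representative in $A/N$ for each element of $M$, with $1$ representing the identity. Let $\varepsilon_s\in A_s$ be the unique lift of the representative of $\bar s$. Then
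$$\varepsilon_s\varepsilon_t=\alpha(\bar s,\bar t)\,\varepsilon_{st},$$
where the nonzero scalar depends only on $\bar s$ and $\bar t$.

Consider the linear bijection $\varphi:kS\to A$ given by $s\mapsto\varepsilon_s$. By the displayed formula, it matches the $M$-graded one-sided ideals of the two algebras and preserves their products. So $kS$ has ACC on $M$-graded one-sided ideals.

The kernel $I$ of $kS\to kM$ is $M$-graded, and $\varphi(I)\subseteq N$. Hence $I$ is nilpotent. Each $I^j/I^{j+1}$ is a finitely generated $kM$-module on both sides. Therefore $kS$ is noetherian and PI.

**The algebra $kS$ has finite global dimension.** Compute $\operatorname{Tor}^A(k,k)$ using the reduced bar complex. For $s_1,\dots,s_j\neq1$, choose in the line $A_{s_1}\otimes\cdots\otimes A_{s_j}$ the unique tensor whose product is $\varepsilon_{s_1\cdots s_j}$. Multiplying two adjacent factors takes a chosen tensor to a chosen tensor.

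In these bases, the bar complex of $A$ is exactly that of $kS$. The global dimension of a connected graded algebra is the largest $j$ with $\operatorname{Tor}_j(k,k)\ne0$. So $\operatorname{gldim}kS=\operatorname{gldim}A<\infty$.

**Conclusion.** By (Q3), $kS$ is a domain and $\operatorname{gldim}kS=\operatorname{GKdim}kS$. In particular $I=0$, so $S=M$ is admissible. Proposition 5.1 gives $S=S(r)$, with $r$ nondegenerate and satisfying $(*)$.

Define $c(w)$ by the equation $w=c(w)r(w)$ in $A$. This gives a binomial involution $R$, and the kernel of $V\otimes V\to A_2$ is the image of $1-R$. So $A=A(R)$. No word is zero in $A$, so $R$ is a solution by Lemma 3.1(a). ∎

## 7. Proof of Theorem 2

Put $S=S(r)$. By Lemma 3.1(b), condition 1 implies conditions 2–6 and 8. Condition 3 implies 2 by definition. Condition 6 implies 7 by the $S$-grading of $A$. It remains to prove 4⇒2, and that each of 2, 5, 7 and 8 implies 1.

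### 7.1. Finite global dimension (2⇒1)

Choose words representing generators of the commutative monoid in (Q6). Their images in $A$ commute up to nonzero scalars. So they generate a quotient of a quantum affine space, which is noetherian. By (Q6), $A$ is a finite module over this subalgebra on both sides.

Thus $A$ is always noetherian, and so is $kS$. Theorem 1 now gives 2⇒1, because a binomial involution is determined by its space of relations.

### 7.2. Heads

For $s\in S$ let $L(s)=\{x\in X:s\in xS\}$ be its set of *heads*. These sets, and the ideal $J$ below, were used in [GJO].

By (D), applying $r_{j-1},\dots,r_1$ in this order turns a word into one beginning with its direction $\delta_j$. So all directions of a word are heads. Consequently
$$\sigma_vL(s)\subseteq L(vs)\qquad\text{for every word }v\text{ and every }s\in S. \tag{7.1}$$

Also by (D), the lexicographically least direction sequence in a class is nondecreasing. So $S$ has at most $\binom{m+n-1}{n-1}$ elements of length $m$.

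Put $T(x)=\sigma_x^{-1}(x)$. The pairs fixed by $r$ are exactly the words $xT(x)$. Since $\tau_{T(x)}(x)=T(x)$ and each $\tau_y$ is injective, $T$ is a permutation.

Reversing words turns $r$ into another nondegenerate involution. So each of these statements has a mirror version, with *tails* in place of heads. In particular, $r(xy)=x'y$ forces $x'=x$.

### 7.3. The quadratic dual (4⇒2 and 5⇒1)

Call a word *free* if no word in its class contains an adjacent pair fixed by $r$. Subwords of free words are free. Every word that is nonzero in $A^!$ is free.

Suppose that $xv$ is free, with $x\in X$. Then $T(x)\notin L(v)$, that is, $x\notin\sigma_xL(v)$. By (7.1),
$$|L(xv)|\ge|L(v)|+1. \tag{7.2}$$
The directions of $xv$ are $x$ followed by the images under $\sigma_x$ of the directions of $v$. So, by induction, a free word has distinct directions.

Hence $A^!_{n+1}=0$. If $A$ is Koszul, its global dimension is therefore at most $n$. This proves 4⇒2.

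Now assume 5. Let $O$ be the class of a word of length $n$ that is nonzero in $A^!$.

*Claim. Every word of length three with distinct directions is nonzero in $A^!$ and has exactly three heads.*

This is vacuous if $n<3$. Otherwise, by the mirror version of (7.2), a prefix of length $j$ of a word in $O$ has at least $j$ tails. Choosing the last three letters successively, we find at least $n(n-1)(n-2)$ different suffixes of length three of words in $O$.

These suffixes are nonzero in $A^!$, so they have distinct directions. There are only $n(n-1)(n-2)$ words of length three with distinct directions, so all of them occur. Finally, a word in $O$ has at most $n$ heads. By (7.2), its suffix of length three has at most three. This proves the claim.

Let $r(xy)=x'y'\ne xy$, and put $\eta=\sigma_{x'}\sigma_{y'}(\sigma_x\sigma_y)^{-1}$. For $b\notin\{x,x'\}$, the map $r_1$ sends the word with directions $(x,x',b)$ to the word with directions $(x',x,\eta(b))$. By the claim, the latter word is free and its set of heads is $\{x,x',b\}$. So $\eta(b)=b$.

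Thus $\eta$ is either the identity or the transposition of $x$ and $x'$. Suppose it is the transposition. Since $\sigma_x\sigma_y(T(y))=x'$, we get
$$\sigma_{x'}\sigma_{y'}(T(y))=x=\sigma_{x'}\sigma_{y'}(T(y')).$$
So $y=y'$, and hence $x=x'$, a contradiction.

Therefore $(*)$ holds. By the claim and Lemma 3.1(a), $R$ is a solution.

### 7.4. Extreme rays

Let $\pi:S\to M$ be a length-preserving surjection onto a cancellative monoid. By §7.1 and §7.2, $M$ is admissible. Take $G,\Lambda,B,C$ from Lemma 4.1.

For $x\in X$ let
$$f_x=x\,T(x)\cdots T^{K-1}(x),$$
the word of length $K$ with all directions equal to $x$. Choose $K$ sufficiently divisible that $T^K=\mathrm{id}$, and that $\sigma_{f_x}=\mathrm{id}$ and $\pi(f_x)\in\Lambda$ for all $x$. Every power of $f_x$ is the only word in its class.

**Lemma 7.1.** *Let $w$ be a word with first letter $x$. If $\pi(w)$ belongs to $\Lambda$ and lies on an extreme ray of $C$, then $\pi(f_x)$ lies on that ray. In particular, every extreme ray contains some $\pi(f_x)$.*

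*Proof.* The sets $L(w^j)$ increase with $j$. So they equal a fixed set $Y$ for all $j\ge j_0$.

We show, by induction on length, that every word with all directions in $Y$ left-divides a power of $w$ in $S$. Suppose that $w^j=vs$, and put $s'=sw^{j_0}$. By (7.1), we have $|L(s')|\ge|Y|$ and $\sigma_vL(s')\subseteq L(w^{j+j_0})=Y$. So $\sigma_vL(s')=Y$. Hence $vy$ left-divides $w^{j+j_0}$ whenever $\sigma_v(y)\in Y$. This completes the induction.

Since $x\in Y$, we obtain $w^j=f_xs$ for some $j$ and $s$. Then $\pi(s)\in B$. As the ray is extreme, it contains $\pi(f_x)$. ∎

**Lemma 7.2.** *If the elements $\pi(f_x)$ lie on $n$ distinct extreme rays, then $(*)$ holds.*

*Proof.* By Lemma 7.1, these are all the extreme rays. So conjugation gives an action of $G$ on $X$.

Let $x,y\in X$. The word $f_xy$ has directions $(x,\dots,x,y)$. Applying $r_K,\dots,r_1$ gives a word $yw$ whose first two directions are $y,x$. So $w$ begins with $\sigma_y^{-1}(x)$.

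The element $\pi(w)=\pi(y)^{-1}\pi(f_x)\pi(y)$ lies on an extreme ray, by Lemma 4.1(b). By Lemma 7.1, this is the ray indexed by $\sigma_y^{-1}(x)$. Hence $\pi(y)$ acts on $X$ as $\sigma_y$, and $(*)$ follows. ∎

### 7.5. Cancellativity (7⇒1)

Take $M=S$. By Lemma 7.1, the rational cone $C$ is spanned by those $f_y$ that lie on extreme rays. So, for each $x$, some positive power of $f_x$ equals a product of such elements $f_y$ in $S$.

That power is the only word in its class, so the first factor is $f_x$ itself. Hence every $f_x$ lies on an extreme ray. The $f_x$ are distinct elements of equal length, so their rays are distinct. Lemmas 7.2 and 3.1(a) show that $R$ is a solution.

### 7.6. Growth (8⇒1)

Since $A$ is noetherian, we can choose a graded ideal $P$ that is maximal subject to $\bar A=A/P$ having GK dimension $n$.

Products of nonzero graded ideals of $\bar A$ are nonzero. Indeed, if $II'=0$, then $I$ is a finitely generated graded $\bar A/I'$-module. Both $\bar A/I$ and $\bar A/I'$ have GK dimension less than $n$. Comparing Hilbert functions then gives $\operatorname{GKdim}\bar A<n$, a contradiction.

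By (7.1), $J=\{s\in S:L(s)=X\}$ is an ideal of $S$. An element outside $J$ is represented by a nondecreasing direction sequence that omits some letter. So $S\setminus J$ has only $O(m^{n-1})$ elements of length at most $m$. Hence the words representing elements of $J$ span a nonzero graded ideal $\bar J$ of $\bar A$.

For every letter $x$ and every $j\ge2$, we have $J\subseteq xS$ and $J^j\subseteq xSJ^{j-1}=xJ^{j-1}$. By induction, $J^{|w|}\subseteq wS$ for every nonempty word $w$. So $w\bar A$ contains the nonzero graded ideal $\bar J^{|w|}$, whose left annihilator is zero. Thus $w$ has zero left annihilator in $\bar A$. By the mirror argument, it also has zero right annihilator.

In particular, no word is zero in $A$. The images of words in $\bar A$, taken modulo $k^\times$, form a cancellative quotient $M$ of $S$, and the quotient map preserves length. These images span $\bar A$, so $\operatorname{GKdim}kM\ge n$.

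The cone $C$ of $M$ therefore has dimension at least $n$, and so it has at least $n$ extreme rays. By Lemma 7.1, each of these rays contains one of the $n$ elements $\pi(f_x)$. So these elements lie on $n$ distinct extreme rays. Lemmas 7.2 and 3.1(a) show that $R$ is a solution. This completes the proof of Theorem 2. ∎

## 8. Sharpness

**Theorem 1 needs quadratic relations.** The algebra $k\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x)$ is a well-known noetherian AS-regular algebra of dimension three (see [ATV]). It is binomial but not quadratic.

**"Noetherian" cannot be replaced by "polynomial growth" in Theorem 1.** The algebra $k\langle x,y\rangle/(xy-y^2)\cong k\langle u,y\rangle/(uy)$ has global dimension two and Hilbert series $(1-t)^{-2}$, but it is not a domain. For arbitrary binomial relations, we do not decide whether the noetherian hypothesis can be replaced by AS-regularity.

**Condition 5 of Theorem 2 cannot be replaced by "$A^!$ is Frobenius".** Let $X=\mathbb F_5$, and put
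$$r(x,y)=(3x+3y,\ 4x+2y),\qquad c(x,y)=-1\ \text{ for }x\ne y .$$
This defines a nondegenerate square-free binomial involution. The algebra $A^!$ has a basis consisting of the classes of free words.

In terms of the differences $u_i=x_{i+1}-x_i$, the map $r_i$ acts by
$$(u_{i-1},u_i,u_{i+1})\mapsto(u_{i-1}+3u_i,\ -u_i,\ u_{i+1}-u_i).$$

In length three, the orbits of the ratio $u_2/u_1$ are $\{0,1\}$, $\{3,\infty\}$ and $\{2,4\}$. So the free words are the 40 words with ratio $2$ or $4$.

In length four, $r_1$ sends the pairs of consecutive ratios $(2,4)$ and $(4,2)$ to $(4,3)$ and $(2,1)$. So the only candidates for free words are
$$P(x,u)=(x,\,x+u,\,x+3u,\,x+2u),\qquad Q(x,u)=(x,\,x+u,\,x,\,x+u),\qquad u\ne0 .$$
The maps $r_1,r_2,r_3$ send $P(x,u)$ to $Q(x+3u,-u)$, $Q(x,2u)$ and $Q(x,u)$ respectively. Hence these 40 words form a single free class $W$.

In length five, the only candidate ratio triples are $(2,2,2)$ and $(4,4,4)$. The map $r_1$ sends them to $(4,4,2)$ and $(2,2,4)$. So $A^!_5=0$, and $R$ is not a solution.

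The words in $W$ are $vv$ and $v\,r(v)$ for the non-fixed $v\in X^2$. So the pairing $A^!_2\times A^!_2\to A^!_4$ has the identity matrix.

Each free word of length three is a prefix of exactly one word in $W$. The eight words of $W$ with a given last letter are connected by $r_1$ and $r_2$. So $A^!_3\times A^!_1\to A^!_4$ is a perfect pairing. The set $W$ is closed under cyclic rotation, so the opposite pairing is perfect too.

Thus $A^!$ is Frobenius, with Hilbert series $1+5t+10t^2+5t^3+t^4$, although $A$ is not a Yang–Baxter algebra.
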